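\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title{Bridges of longest cycles with a connected overlap graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma and Xu proved the conjecture of Voss that disjoint bridges of a longest cycle $L$ have total length at most $|E(L)|/2$ if they induce a tree in the overlap graph. We pass from trees to all connected graphs. If $k$ disjoint bridges induce a connected subgraph, then their total length is at most $(\log k)^{O(1)}|E(L)|$. If this subgraph has bounded clique number, then the total length is $O(\log k)\,|E(L)|$. A planar construction shows that the second bound has the right order, and hence that the first cannot be replaced by a constant multiple of $|E(L)|$.
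\end{abstract}

\section{Introduction}

Let $L$ be a cycle in a graph $G$. An \emph{$L$-bridge} is a chord of $L$, or a component of $G-V(L)$ together with the edges joining it to $L$. Its vertices on $L$ are its \emph{attachments}. Two $L$-bridges \emph{overlap} unless $L$ splits into two subpaths, one containing the attachments of the first and the other those of the second. This relation defines the \emph{overlap graph} $O_G(L)$ on the set of $L$-bridges.

Bridges are the main tool in Tutte's proof that $4$-connected planar graphs are Hamiltonian~\cite{Tutte56}, and they are the subject of Voss's monograph~\cite{Voss}; see also~\cite{Bondy}. Voss showed that $O_G(L)$ is connected whenever $G$ is $3$-connected, and he measured bridges as follows.

\begin{definition}
The \textbf{length} $\lambda(B)$ of an $L$-bridge $B$ is the largest size of a subtree of $B$ whose set of leaves is the set of attachments of $B$.
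\end{definition}

The next result was conjectured by Voss, who proved it for $k\le3$.

\begin{theorem}[Ma and Xu \cite{MX}]\label{MX}
Let $L$ be a longest cycle in a $2$-connected graph $G$. If vertex-disjoint $L$-bridges $B_1,\dots,B_k$ induce a tree in $O_G(L)$, then $\sum_i\lambda(B_i)\le |E(L)|/2$.
\end{theorem}

The case $k=1$ bounds any $k$ bridges by $k|E(L)|/2$. This has the right order if either connectedness or disjointness is dropped. To see this, replace each rung of a ladder graph, or each spoke of a wheel, by a path of the same large length. In the ladder the outer cycle is longest, and its bridges are disjoint. In the wheel there is a longest cycle whose overlap graph is a star.

The remaining hypothesis of Theorem~\ref{MX} is that the bridges induce no cycle in $O_G(L)$. Ma and Xu observed that the constant $1/2$ fails without it, and suggested decomposing a general overlap graph into trees. We know of no earlier bound for connected overlap graphs that is sublinear in $k$. Our main result gives a polylogarithmic one. Logarithms are to base $2$.

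\begin{theorem}\label{main}
Let $L$ be a longest cycle in a $2$-connected graph $G$. Let $B_1,\dots,B_k$, where $k\ge2$, be vertex-disjoint $L$-bridges that induce a connected subgraph of $O_G(L)$, and let $\omega$ be the clique number of this subgraph. Then
\[
\sum_{i=1}^k\lambda(B_i)\le c_0\min\{\omega,\log^{21}k\}\cdot\log k\cdot|E(L)|,
\]
where $c_0$ is an absolute constant.
\end{theorem}

For example, in a $3$-connected cubic graph of circumference $c$, \emph{all} the bridges of a longest cycle have total length $O(c\log^{22}c)$. The factor $\log k$ in Theorem~\ref{main} is necessary, even when $\omega=2$.

\begin{theorem}\label{lower}
For every $d\ge0$ there is a $2$-connected planar graph $G$ with a longest cycle $L$ that has $k=2\cdot31^d$ bridges $B_1,\dots,B_k$, such that the bridges are vertex-disjoint paths, $O_G(L)$ is connected and bipartite, and
\[
\sum_{i=1}^k\lambda(B_i)=\Big(\frac12+\frac d{31}\Big)|E(L)|.
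\]
\end{theorem}

Thus the largest possible ratio is $\Theta(\log k)$ for connected overlap graphs that are bipartite, triangle-free, or of any bounded clique number. For all connected overlap graphs we place it between $\Omega(\log k)$ and $O(\log^{22}k)$, and we do not close this gap. For trees, Theorem~\ref{MX} remains the sharper statement.

We deduce Theorem~\ref{main} from a weighted statement. A \emph{diagram} is a multigraph with non-negative edge weights $w$ and no vertex of degree $2$, consisting of an oriented cycle $L$ and pairwise disjoint trees, each meeting $L$ exactly in its leaves. The trees are its \emph{bridges}, and $W$ denotes their total weight. Whenever a vertex of degree $2$ arises, we suppress it and add the two weights. A diagram is \emph{stable} if no cycle is heavier than $L$, and \emph{connected} if its overlap graph is connected.

An \emph{$L$-path} is a path in a bridge between two leaves. Two disjoint $L$-paths \emph{cross} if their ends alternate on $L$, so two bridges overlap exactly when they contain crossing $L$-paths. A \emph{subdiagram} is obtained by choosing either no leaves or at least two leaves of each bridge, and keeping $L$ and the subtrees they span. Subdiagrams of stable diagrams are stable.

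\begin{theorem}\label{weighted}
A connected stable diagram with $|V(L)|=n$ whose overlap graph has clique number at most $\omega$ satisfies $W=O(\min\{\omega,\log^{21}n\}\log n)\,w(L)$.
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{main}, assuming Theorem~\ref{weighted}.}
Let $T_i\subseteq B_i$ be a tree attaining $\lambda(B_i)$. With unit weights, $L\cup T_1\cup\dots\cup T_k$ gives a connected stable diagram. We reduce the number of its leaves.

An edge $uv$ of $L$ has \emph{type} $(i,j)$ if its tail $u$ is in $T_i$ and its head $v$ is in $T_j$. If $i=j$, then $w(T_i[u,v])\le w(uv)$ by stability. For each type with $i\ne j$ that occurs, choose a lightest edge $u'v'$ of that type as its \emph{representative}. For any other edge $uv$ of this type, replacing $uv$ and $u'v'$ by $T_i[u,u']$ and $T_j[v,v']$ turns $L$ into a cycle. These two paths therefore have total weight at most $2w(uv)$. Call a tree edge \emph{covered} if it lies on one of the paths just considered. The covered edges have total weight at most $2w(L)$, and they join every leaf to an end of a representative.

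Keep the ends of the representatives. For each edge of a spanning tree of the overlap graph, also keep the ends of two crossing $L$-paths that witness it. This gives a connected subdiagram with at most $4k^2$ leaves. A discarded tree edge separates some leaf from all the kept leaves, so it is covered. Now apply Theorem~\ref{weighted} to the subdiagram. \qed

\medskip
In Section~\ref{sec:step} we reduce Theorem~\ref{weighted} to Theorem~\ref{step}, which says that a large diagram can be simplified at a small loss of weight. Section~\ref{sec:pre} contains the tools for Theorem~\ref{step}, and Section~\ref{sec:proof} contains its proof. We prove Theorem~\ref{lower} in Section~\ref{sec:lower} and end with an open problem.

\section{A one-step version of Theorem~\ref{weighted}}\label{sec:step}

An \emph{interval} is a non-empty proper set of consecutive vertices of $L$. An \emph{exit} of an interval is a bridge with leaves both inside and outside it. A bridge is a \emph{chord} if it has two leaves, and is \emph{big} otherwise.

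Non-crossing chords $xy$ and $x'y'$ are \emph{twins} if $xx'$ and $yy'$ are edges of $L$. A \emph{ladder} is a maximal sequence of chords, its \emph{rungs}, in which consecutive members are twins. It may have only one rung, and is \emph{long} if it has more. The ends of the rungs form two subpaths of $L$, the \emph{rails}. All rungs of a ladder overlap the same bridges.

The \emph{objects} of a diagram are its ladders and the leaves of its big bridges. The weight of a ladder is the total weight of its rungs. The weight of a leaf is that of the bridge edge at it. Let $\mu$ be the number of objects, with long ladders counted twice. Clearly $\mu\le|V(L)|$.

We use three operations on a connected diagram.
\begin{itemize}
\item[(R1)] Delete a leaf of a big bridge, or a ladder with one rung, provided that the result is connected.
\item[(R2)] Delete all rungs but one of a long ladder.
\item[(R3)] Suppose that $V(L)$ is partitioned into intervals $X,Y,\{y\},\{y'\}$, in this cyclic order. Suppose that the bridge $B$ at $y$ has its other leaves in $X$, that the bridge $B'$ at $y'$ has its other leaves in $Y$, and that $X$ and $Y$ have no further exits. Delete the edge $yy'$ and add its weight to the edge $e_1$ of $L$ between $X$ and $Y$. Delete $y$ and $y'$, merging the other two edges of $L$ at them into an edge $e_2$ and the two bridge edges at them into an edge $e_3$. The weights of merged edges are added.
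\end{itemize}
An object is \emph{removable} if (R1) or (R2) applies to it, and \emph{essential} otherwise.

\begin{lemma}\label{ops}
Each operation preserves stability, connectedness and $w(L)$, decreases $|V(L)|$, and does not increase the clique number of the overlap graph. Operations (R1) and (R2) decrease $\mu$, and decrease $W$ by at most the weight of the object. Operation (R3) preserves $W$ and does not increase $\mu$.
\end{lemma}

\begin{proof}
After a deletion, surviving twins are still twins. Ladders may merge, but this does not increase $\mu$. The assertions about (R1) and (R2) follow.

Operation (R3) contracts the cut edge $BB'$ of the overlap graph. The edges $e_1,e_2,e_3$ form a cut of the new diagram, so a cycle uses none or two of them. In the second case it lifts to an old cycle of the same weight, as follows.
\begin{itemize}
\item For $\{e_1,e_2\}$, use the old $e_1$ and the path from $Y$ through $y,y'$ to $X$.
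\item For $\{e_1,e_3\}$, use the old $e_1$ and the path from $B$ through $y,y'$ to $B'$.
\item For $\{e_2,e_3\}$, use the path from $X$ through $y'$ into $B'$ and the path from $Y$ through $y$ into $B$.
\end{itemize}
Hence stability is preserved.

If $|X|=1$ or $|Y|=1$, then apart from the weights (R3) just deletes a chord. Otherwise $B$ has no twin: if $B$ is a chord, it overlaps both $B'$ and a bridge inside $X$, and no other bridge does so. Likewise $B'$ has no twin. So all twins remain twins, and merging $B$ with $B'$ does not increase $\mu$.
\end{proof}

\begin{theorem}\label{step}
There is a constant $c_1$ with the following property. Consider a connected stable diagram with $|V(L)|\le n$ whose overlap graph has clique number at most $\omega$, and put $h=\min\{\omega,\log^{21}n\}$. Let $t$ be a positive integer. If (R3) does not apply and every removable object has weight greater than $10w(L)/t$, then $\mu\le c_1ht$.
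\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{weighted}, assuming Theorem~\ref{step}.}
While $\mu>2c_1h$, apply (R3) if possible. Otherwise Theorem~\ref{step} with $t=\lceil\mu/(c_1h)\rceil-1$ gives a removable object of weight at most $20c_1h\,w(L)/\mu$, and we apply (R1) or (R2) to it. The values of $\mu$ at these deletions are distinct, so the total loss is $O(h\log n)w(L)$.

At the end $\mu\le2c_1h$. Every edge lies on a cycle, so it has weight at most $w(L)$. A big bridge has fewer than twice as many edges as leaves. A long ladder is crossed by an $L$-path, which lies on a cycle containing one rail and avoiding the other. By Lemma~\ref{switch}(b) below, the ladder has weight at most $\frac32w(L)$. So the remaining weight is at most $2\mu\,w(L)$. \qed

\section{Preliminaries for the proof of Theorem~\ref{step}}\label{sec:pre}

\subsection{Connected diagrams and switchings}

\begin{lemma}\label{conn}
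\begin{itemize}
\item[(a)] A diagram is connected if and only if every interval has an exit.
\item[(b)] If $\mathcal D'$ is a connected proper subdiagram of a connected diagram $\mathcal D$, then some chord, or some leaf of a big bridge, is absent from $\mathcal D'$ and can be deleted from $\mathcal D$ without destroying connectedness.
\item[(c)] The bridges on a path in the overlap graph can be shrunk to $L$-paths so that consecutive ones still cross. For each of the two end bridges, we may also require its $L$-path to join the two classes of a given bipartition of its leaves.
\item[(d)] Suppose that all bridges are chords and the overlap graph is a tree. Colour the edges of $L$ alternately with two colours. Then each colour class forms a single cycle with the chords.
\end{itemize}
\end{lemma}

\begin{proof}
The \emph{gaps} of a set $A\subseteq V(L)$ are the components of $L-A$.

(a) An interval without an exit clearly disconnects the overlap graph. Conversely, overlapping bridges cannot lie in different gaps of a set. So each component of the overlap graph lies in one gap of the leaf set of any bridge outside it, and hence in one gap of the leaf set of any other component. The components therefore give a non-crossing partition of $V(L)$. Such a partition has a class of consecutive vertices.

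(b) Take a maximal connected proper subdiagram containing $\mathcal D'$. If one of its bridges lacks a leaf, add that leaf. Otherwise add an $L$-path of an absent bridge that crosses a present one. The result is connected, so it equals $\mathcal D$.

(c) If two partitions of a set each have at least two classes, then some pair of elements is separated by both. Shrink the bridges one at a time, applying this to the partitions of the leaves given by the gaps of the two neighbours, or by the gaps of one neighbour and the given bipartition.

(d) This is clear for one chord. Otherwise choose a chord $Q$ that is a leaf of the tree, and a side of $Q$, with as few vertices as possible on that side. If the side contained a whole chord, it would contain a leaf of the tree. So it contains just one vertex, and $Q$ lies in a triangle. Delete $Q$ and apply induction. Both cycles extend through the triangle.
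\end{proof}

The switchings in the next lemma are standard; zigzag paths of this kind also appear in~\cite{BL,MNZ}.

\begin{lemma}\label{switch}
\begin{itemize}
\item[(a)] A ladder $Z$ together with its rails contains a path that joins the first vertices of the two rails and uses rungs of total weight at least $w(Z)/2$.
\item[(b)] Let $Z$ be a set of at least two non-crossing chords between disjoint subpaths $I,I'$ of $L$. If a cycle $C$ contains $I'$ and avoids $I$, then some cycle contains $E(C)\setminus E(I')$ and chords of $Z$ of total weight at least $\frac23w(Z)$.
\item[(c)] Let $p_1,p_2,p_3,p_4,q_2,q_1,q_4,q_3$ occur in this order on $L$, and let $Q_1,\dots,Q_4$ be disjoint $L$-paths, where $Q_i$ joins $p_i$ to $q_i$. Replacing $L[p_1,p_2]$, $L[p_3,p_4]$, $L[q_2,q_1]$ and $L[q_4,q_3]$ by $Q_1,\dots,Q_4$ gives a cycle.
\end{itemize}
\end{lemma}

\begin{proof}
Discard the lightest chord if necessary, so that the number of chords is odd in (a) and even in (b). Then zigzag through the rest. In (c), the cycle is $p_1q_1q_4p_4q_2p_2p_3q_3p_1$.
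\end{proof}

\subsection{Routing in an expander}

We use the following theorem of Haxell~\cite{Haxell}. Let $\mathcal H_1,\dots,\mathcal H_s$ be families of non-empty sets of size at most $\rho$. Suppose that for each non-empty $I\subseteq\{1,\dots,s\}$, no set of at most $(2\rho-1)(|I|-1)$ elements meets every member of $\bigcup_{i\in I}\mathcal H_i$. Then one can choose pairwise disjoint sets, one from each $\mathcal H_i$.

The use of hypergraph matchings to link pairs in expanders is taken from~\cite{BM,LMS}, and its combination with pruning appears in~\cite{BHHS}. We prove the form that we need.

\begin{lemma}\label{route}
Let $g$ be a sufficiently large integer. Let $R$ be a graph with $r\le2^{g/1000}$ vertices and all degrees in $[\Delta/12,\Delta]$, in which every set $S$ with $|S|\le r/2$ sends at least $\Delta|S|/g$ edges to its complement. Let $U\subseteq V(R)$ be such that every vertex has at most $\Delta/g^5$ neighbours in $U$. Suppose that each $u\in U$ has at most two \emph{ports}, each a set of $\Delta/100$ neighbours of $u$, and that the ports are grouped into pairs. Then $R-U$ contains vertex-disjoint paths, one joining the two ports of each pair.
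\end{lemma}

\begin{proof}
Counting the edges at $U$ gives $|U|\le12r/g^5$. Let $I$ be a non-empty set of pairs, and let $A\subseteq V(R)\setminus U$ satisfy $|A|\le2g^2|I|$. Since $|I|\le|U|$, we have $|A|\le24r/g^3$. By Haxell's theorem, it suffices to join some pair of $I$ by a path with at most $g^2$ vertices in $R'=R-U-A$.

Let $X\subseteq V(R')$ be maximal such that $|X|\le r/2$ and $X$ sends at most $\Delta|X|/(4g)$ edges to $R'-X$. Then
\[
\frac{\Delta|X|}g\le\frac{\Delta|X|}{4g}+\frac{\Delta|X|}{g^5}+\Delta|A|,
\]
so $|X|\le2g|A|\le48r/g^2$.

In $R''=R'-X$, every set $S$ with $|S|\le r/2$ sends at least $\Delta|S|/(4g)$ edges to the other vertices. For $|S|\le r/4$ this follows from the maximality of $X$. For larger $S$ it follows from the expansion of $R$, because $|A|+|X|\le288|S|/g^2$. So balls in $R''$ grow by a factor $1+1/(4g)$ until they have more than $r/2$ vertices. Hence any two vertices of $R''$ are joined by a path with at most $g^2$ vertices.

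A port that misses $R''$ has at least $\Delta/200$ vertices in $A\cup X$, and each vertex lies in at most $2\Delta/g^5$ ports. So at most $400(|A|+|X|)/g^5\le2400|I|/g^2<|I|$ ports miss $R''$. Both ports of some pair in $I$ therefore meet $R''$.
\end{proof}

\subsection{A bound on the number of links}

A \emph{link} is a ladder or an $L$-path. We treat an $L$-path as a ladder with one rung, so that Lemma~\ref{switch}(a) applies to every link.

\begin{lemma}\label{dense}
In a stable diagram, let $P$ be a subpath of $L$ with $w(P)\le t\theta$, where $\theta>0$. Let $V(P)$ be partitioned into at most $t$ subpaths. Consider $m$ links, no two of which use the same bridge, each of weight greater than $2\theta$ and with its rails in two different parts. If no two links join the same pair of parts, then $m=O(t\log^{20}(2t))$.
\end{lemma}

The plan of contracting segments, splitting into expanders and gluing through an Eulerian multigraph comes from Buci\'c, Christoph, Pokrovskiy and Steiner~\cite{BCPS}. Improving on~\cite{NSTW}, they found a path through $n^{1-o(1)}$ edges of any perfect matching between the two halves of a $2n$-cycle. Here we need polylogarithmic losses, and a cycle that retains nearly all of the weight of $L$. We obtain the latter by working inside one highly edge-connected cluster of expanders.

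\begin{proof}
Let $g=g_0\lceil\log 2t\rceil$, where $g_0$ is a large constant divisible by $100$. Put $\Delta=g^{13}$, $\kappa=g^7$ and $p=g^{-6}$. Suppose that $m>tg^{20}$. We construct a cycle heavier than $L$.

\smallskip\noindent\emph{Step 1: pieces.}
Cut the parts between rails into $N\le t+2m/\Delta\le3m/\Delta$ \emph{segments}, each containing at most $\Delta$ rails. Since $m\le t^2$, we have $1+\log N\le g/1000$. The links form a simple graph on the segments.

Repeatedly delete any vertex of degree less than $\Delta/12$. Also, whenever a set $S$ containing at most half of its component sends fewer than $\Delta|S|/g$ edges to the rest of that component, delete these edges. A vertex is in such a set $S$ at most $\log N$ times, so we delete at most $N\Delta/12+N\Delta(\log N)/g\le m/2$ edges. Call the final components \emph{pieces}. They satisfy the hypotheses on $R$ in Lemma~\ref{route}, and together they contain at least $m/\Delta>tg^7$ segments. From now on, adjacency of segments refers to the pieces.

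\smallskip\noindent\emph{Step 2: a cluster.}
Let $K$ be a set of pieces. An \emph{arc} of $K$ is the subpath of $L$ from the last vertex of a segment of $K$ to the first vertex of the next segment of $K$. The arcs form an Eulerian multigraph $\Gamma(K)$ on $K$. Start with the set of all pieces, and split a set $K$ in two whenever $\Gamma(K)$ has an edge cut of size less than $\kappa$. Call the final sets \emph{clusters}. By the pigeonhole principle, for some $q$ and $z$ we can select $q$ clusters, each with between $z$ and $2z$ segments, such that
\begin{equation}\label{qz}
qz\ge500\,tg^6 .
\end{equation}

List the segments of the selected clusters in cyclic order. Exactly $q-1$ of the splits separate selected clusters, and each of these separates fewer than $\kappa$ consecutive pairs of the list. So at most $\kappa q$ consecutive pairs lie in different clusters.

An arc of a selected cluster is \emph{hard} if it contains a segment of another selected cluster or is not contained in $P$. The segments and non-hard arcs of different selected clusters are edge-disjoint parts of $P$. By averaging, some selected cluster $K$ has at most $3\kappa+1\le4\kappa$ hard arcs, and its segments and non-hard arcs have total weight at most $3t\theta/q$. Put $\Gamma=\Gamma(K)$.

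\smallskip\noindent\emph{Step 3: a sparse Eulerian subgraph.}
We combine random sampling (compare~\cite{Karger}) with Jaeger's parity argument~\cite{Jaeger}. Independently colour each arc red with probability $p$ and blue with probability $p$, and leave it uncoloured otherwise.

Each colour class can be coupled to contain $g/2$ independent samples of rate $2/\kappa$. Add these samples one at a time. While the union has several components, each component receives an outgoing arc with probability more than $1/2$, so their expected number falls by at least a quarter. Thus each colour class is connected and spanning except with probability $N(3/4)^{g/2}$. By the Chernoff bound, the neighbours of a given segment are incident with at most $8g^7$ coloured arcs, except with probability $e^{-g^7}$. Fix a colouring with all these properties.

Let $E_1$ consist of the red arcs and the hard arcs. The blue arcs outside $E_1$ form a spanning subgraph of $\Gamma-E_1$ with at most $4\kappa+1$ components. By adding at most $4\kappa$ arcs, extend it to a subgraph $E_2$ with the same components as $\Gamma-E_1$. Since $\Gamma$ is Eulerian, each of these components contains an even number of vertices of odd degree in $E_1$. So some subset of $E_2$ corrects the parities. We obtain a connected spanning Eulerian subgraph $E$ of $\Gamma$ that contains every hard arc. Let $U_0$ be the set of segments at which arcs of $E$ end. Every segment has at most $32g^7$ neighbours in $U_0$.

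\smallskip\noindent\emph{Step 4: the links to be collected.}
Order the neighbours of a segment by the positions of the corresponding rails in it. The first $\Delta/100$ of them form its \emph{left port}, and the last $\Delta/100$ its \emph{right port}. An edge $uv$ of a piece of $K$ is \emph{eligible} if $u,v\notin U_0$ and neither is in the left port of the other. There are at least $z\Delta/40$ eligible edges.

Choose each eligible edge with probability $p/\Delta$, and keep those that share no segment with another chosen edge. The expected number kept is at least $pz/50$, and $pz\ge1$ because $2z\ge\Delta/12$. Except with probability $Ne^{-g^7/3}$, the neighbours of every segment meet at most $2g^7$ chosen edges. Since at most $N$ edges are kept, some outcome has this property and keeps a set $M$ of at least $pz/60$ edges. Let $U$ consist of $U_0$ and the ends of $M$. Every segment has at most $36g^7\le\Delta/g^5$ neighbours in $U$.

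\smallskip\noindent\emph{Step 5: the cycle.}
Add the edges of $M$ to $E$ as loops, and take an Euler tour. Assign to each arc the right port of the segment it follows on $L$ and the left port of the segment it precedes. Assign to each edge of $M$ the left ports of its two segments. The tour pairs up the assigned ports in each piece. Join these pairs by Lemma~\ref{route}.

We now lift the result to the diagram. Replace each edge of the joining paths, and each edge from such a path to the segment owning its port, by one rung of the corresponding link. Replace each edge of $M$ by the path of Lemma~\ref{switch}(a). Connect these rungs, paths and the arcs of $E$ inside the segments. A segment outside $U$ is visited at most once. In a segment of $U$, the positions of the ports ensure that the connections are disjoint from each other and meet the path of an edge of $M$ only at its end.

We obtain a cycle that contains all hard arcs and has weight at least
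\[
w(L)-3t\theta/q+|M|\theta.
\]
By \eqref{qz} we have $|M|\ge pz/60>3t/q$. This contradicts stability.
\end{proof}

\section{Proof of Theorem~\ref{step}}\label{sec:proof}

We may assume that $t\le n$, that $w(L)>0$, and that the diagram has a vertex besides the ends of one chord. Put $\theta=w(L)/t$. List the vertices of $L$ in order as $v_1,v_2,\dots$. For $0\le i<t$, let $S_i$ consist of those $v_j$ with $i\theta\le w(L[v_1,v_j])<(i+1)\theta$, allowing equality on the right when $i=t-1$.

We regard each $S_i$ as a possibly empty subpath of $v_1v_2\cdots$, and call it a \emph{strand}. Any $j$ consecutive strands span a path of weight at most $j\theta$. The at most $t$ edges of $L$ that lie in no strand are \emph{marks}. By stability,
\begin{equation}\label{star}
\begin{gathered}
\text{a cycle that contains all edges of $L$ outside four strands}\\
\text{has weight at most $4\theta$ in the bridges.}
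\end{gathered}
\end{equation}
Recall that removable objects have weight greater than $10\theta$. In particular, a removable leaf or one-rung ladder lies on no $L$-path with both ends in one strand.

\subsection{Essential objects}

An interval is \emph{tight} if it has exactly one exit, and both it and its complement have at least two vertices.

\begin{claim}\label{c1}
No subpath of a strand is tight.
\end{claim}

\begin{proof}
Let $J$ be a minimal counterexample, with exit $B$. Deleting all leaves in $J$ except one leaf of $B$ gives a connected proper subdiagram. Lemma~\ref{conn}(b) supplies a chord or leaf in $J$ that can be deleted. It lies on an $L$-path with both ends in $J$, so it must be a rung of a long ladder $Z$. The bridge $B$ is not a rung of $Z$: if $B$ is a chord, then it overlaps a bridge outside $J$, while a chord inside $J$ does not.

Let $J_0\subsetneq J$ be the set of vertices between the two rails on the side contained in $J$. It is non-empty by Lemma~\ref{conn}(a). If $J_0$ has only one exit, then $|J_0|=1$ by minimality. In that case the innermost rung lies in a triangle, and (R3) applies, a contradiction.

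So $J_0$ has an exit $B'\ne B$. It lies inside $J$ and overlaps every rung. Hence every rung has an end in $J$, and so $Z$ lies inside $J$. An $L$-path of $B'$ that crosses $Z$ bypasses exactly one rail within $J$. Lemma~\ref{switch}(b) now contradicts \eqref{star}.
\end{proof}

\begin{claim}\label{c2}
There are at most $240t$ essential objects.
\end{claim}

\begin{proof}
Deleting an essential object $O$ creates an interval without an exit. If $O$ is a leaf, it lies strictly within the side that does not contain the rest of its bridge. If $O$ is a chord, it has an end strictly within each side. In both cases we obtain a tight interval $J_O$ whose exit is the bridge of $O$, and which contains only one leaf of that bridge, namely $O$ or an end of $O$.

No two of these intervals \emph{cross}, meaning that they divide $V(L)$ into four non-empty parts. Indeed, the four parts would be intervals. If the two exits coincide, the intersection has no exit. If they differ, each exit lies on one side of the other interval, and one of the four parts meets neither of them. Both cases contradict Lemma~\ref{conn}(a).

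The \emph{position} of an edge of $L$ is the strand containing it, or the edge itself if it is a mark. There are at most $2t$ positions. By Claim~\ref{c1}, the two boundary edges of $J_O$ have different positions. The resulting pairs of positions form an outerplanar graph, so there are at most $4t$ of them.

Suppose that the claim fails. Then more than $60$ objects give the same pair. After complementing some of their intervals, these form a chain. If $O\neq O'$ belong to one bridge, then $J_O\not\subseteq J_{O'}$, so each bridge is the exit of at most two members of the chain. We therefore find tight intervals
\[
J_1\subset\dots\subset J_{30}
\]
with distinct exits $B_1,\dots,B_{30}$. Moreover, $J_{30}\setminus J_1$ consists of two possibly empty subpaths $A,A'$ of strands.

The leaves of $B_i$ lie in $J_{i+1}\setminus J_{i-1}$ for $1<i<30$. In the overlap graph, $B_i$ separates the bridges inside $J_i$ from those outside. Hence the set $\mathcal M$ of bridges meeting $J_{29}\setminus J_2$ induces a connected subgraph, and all their leaves lie in $A\cup A'$.

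We show that for $i\in\{4,21\}$, some removable object has its bridge, or one of its rungs, inside $J_{i+5}\setminus J_i$. Take a shortest path $B_i,Q_1,\dots,Q_s,B_{i+5}$ in the overlap graph, so that $s\ge4$. Shrink $Q_1,\dots,Q_s$ by Lemma~\ref{conn}(c), and delete all other bridges inside $J_{i+5}\setminus J_i$. The result is connected. If it is a proper subdiagram, Lemma~\ref{conn}(b) gives the required object.

Otherwise $Q_2=xy$ and $Q_3=x'y'$ are chords, and their removal leaves two components $F,F'$ of the overlap graph. Here $F$ overlaps $Q_2$ but not $Q_3$, and $F'$ overlaps $Q_3$ but not $Q_2$. Name the ends so that $F$ lies on the side of $Q_3$ containing $x$, and $F'$ lies on the side of $Q_2$ containing $x'$. Then $yy'$ is an edge of $L$. The leaves of $F$ and $F'$ do not alternate, so $x$ and the leaves of $F$ form an interval, as do $x'$ and the leaves of $F'$. Thus (R3) applies, a contradiction.

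Let $O$ and $O'$ be the two removable objects found. Their bridges, including all their rungs, belong to $\mathcal M$. They are at distance at least $4$ in the overlap graph. Call a bridge \emph{transverse} if it meets both $A$ and $A'$.

If $\mathcal M$ has a transverse bridge, we may assume that it is at distance at least $2$ from $O$. Take a shortest path in $\mathcal M$ from $O$ to it. Shrink this path by Lemma~\ref{conn}(c), keeping the last bridge transverse and keeping $O$ if it is a leaf. If $O$ is a ladder, include all its rungs. We obtain a subdiagram of chords whose overlap graph is a tree. Omitting the last chord if necessary, we may assume that the number of transverse chords is even. If $\mathcal M$ has no transverse bridge, we get such a subdiagram from $O$ and one bridge of $\mathcal M$ that overlaps it.

This subdiagram has an even number of vertices in $A$. So its edges containing $J_1$ and the complement of $J_{30}$ receive the same colour in Lemma~\ref{conn}(d). The cycle of that colour contains all edges of $L$ outside $A\cup A'$, and the whole weight of $O$. This contradicts \eqref{star}.
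\end{proof}

\subsection{The strand graph}

For the rest of the proof, we consider only the following links:
\begin{itemize}
\item the removable ladders whose rails lie in two different strands;
\item for each big bridge with at least three removable leaves, the $L$-paths between cyclically consecutive removable leaves.
\end{itemize}
The removable leaves of a big bridge lie in distinct strands. So every link joins two different strands and has weight greater than $10\theta$. Let $H$ be the simple graph on the strands in which two strands are adjacent if a link joins them.

\begin{claim}\label{c3}
$|E(H)|=O(ht)$.
\end{claim}

\begin{proof}
Choose one link for each edge of $H$, and draw $H$ with its vertices in convex position in the order of $L$. Links of one bridge give non-crossing edges, and crossing edges come from overlapping bridges. So no $\omega+1$ edges cross pairwise. Capoyleas and Pach~\cite{CP} proved that such a drawing on $t$ vertices has at most $2\omega t$ edges.

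For the other bound, fix $j\le\log t$, and consider the chosen links joining $S_a$ and $S_b$ with $2^j\le b-a<2^{j+1}$. A \emph{window} consists of $2^{j+2}$ consecutive strands, or as many as remain, starting at an index divisible by $2^{j+1}$. Each of these links lies in a window, and each strand lies in at most two windows. A bridge contributes at most four of these links to a window. Apply Lemma~\ref{dense} to a quarter of the links in each window. Summing over the windows and over $j$ gives $|E(H)|=O(t\log^{21}(2t))$.
\end{proof}

\subsection{Removable objects}

By Claim~\ref{c3}, it remains to show that there are $O(t+|E(H)|)$ objects. The \emph{ends} of a ladder are its rails, and a leaf of a big bridge is its own end. An end of a link in a strand $S$ is \emph{labelled} by the other strand of the link. A leaf of a big bridge that lies on links has two different labels. Distinct labelled ends in $S$ belong to distinct bridges. For labels $x,y$ in $S$, write $x\prec y$ if $x$ is met before $y$ on following $L$ from $S$.

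Two links between the same two strands do not cross. Otherwise one of them comes first in both strands. Its path from Lemma~\ref{switch}(a), together with a rung of the other, would then replace a subpath of each strand, contrary to \eqref{star}.

Now suppose that $x\prec y$, and that two rungs from $S$ to $x$ precede two rungs from $S$ to $y$ in $S$. Then Lemma~\ref{switch}(c) gives a cycle through these four rungs that changes $L$ only in $S$, $x$ and $y$. We call this a \emph{double switch}. By \eqref{star}, all four rungs must belong to long ladders.

An end in $S$ is \emph{inner} for one of its labels if at least two ends with that label precede it in $S$, and at least two follow it. No leaf is inner for two labels, since that would give a double switch using a link of a big bridge. Call an end \emph{plain} if it is a rail of a ladder and is inner for its label. Thus at most $8|E(H)|$ ends of links are not plain.

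\begin{claim}\label{c4}
In the sequence of plain ends of a strand $S$, each label forms at most three runs.
\end{claim}

\begin{proof}
If a plain end labelled $x$ precedes a plain end labelled $y$ and $x\prec y$, then a double switch shows that both belong to long ladders.

Suppose that $y_1,z_1,y_2,z_2,y_3,z_3,y_4$ are plain ends in this order, where the $y_i$ have label $y$ and the $z_i$ do not. By the preceding remark, each $z_i$ belongs to a long ladder. Let $x$ be the label of $z_2$. If $x\prec y$, make a double switch with two rungs at $z_2$ and one rung at each of $y_3,y_4$. The resulting cycle avoids $z_3$ and contains the other rail of its ladder. Then Lemma~\ref{switch}(b) contradicts \eqref{star}. If $y\prec x$, switch at $y_1,y_2,z_2$ instead, and use the ladder of $z_1$.
\end{proof}

Call a removable ladder \emph{local} if both rails lie in one strand. Its \emph{tip} is the part of that strand strictly between the rails. Local ladders are long, and by Lemma~\ref{switch}(b) and \eqref{star} no two of them cross.

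List in cyclic order the ends of all objects other than local ladders. The tip of a local ladder contains a listed end, because some bridge overlaps the ladder. Only $O(t+|E(H)|)$ listed ends are not plain. Indeed, apart from ends of links, they come from essential objects, from the at most $t$ ladders with a mark in a rail, and from big bridges with at most two removable leaves. Each bridge of the last kind has an essential leaf, so Claim~\ref{c2} applies.

A \emph{block} is a maximal run of plain ends in the list that have the same strand and the same label. By Claim~\ref{c4}, there are $O(t+|E(H)|)$ blocks.

\begin{claim}\label{c5}
If both ends of a ladder are plain, then one of them is among the first two or the last two ends of its block.
\end{claim}

\begin{proof}
Let $Y$ be a counterexample, joining strands $S$ and $S'$. Since links between $S$ and $S'$ do not cross, there are ladders $Y^-,Y,Y',Y''$ whose ends are consecutive in the list in both strands. The ladders $Y$ and $Y'$ are distinct, so some local ladder $Z$ has a rail between them, say in $S$. The tip of $Z$ contains a listed end. Hence it contains an end of exactly one of $Y$ and $Y'$, and by symmetry we may assume that this is $Y'$.

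Suppose that $Y'$ is long, or that the tip also contains an end of $Y''$. Bypass the tip with a rung of $Z$, and apply Lemma~\ref{switch}(b) to the rungs of $Y'$ or of $Y'\cup Y''$, respectively. This contradicts \eqref{star}. In the remaining case, the chord $Y'$ is the only exit of the interval formed by the tip and rails of $Z$. This contradicts Claim~\ref{c1}.
\end{proof}

By Claim~\ref{c5}, the list has $O(t+|E(H)|)$ members. Finally, assign to each local ladder the non-empty set of listed ends in its tip. These sets form a laminar family. They are also distinct. Indeed, if two nested local ladders had the same set, then only rails of intermediate nested local ladders could lie between them, and all of these would form a single ladder. So the number of local ladders is at most twice the length of the list.

Hence $\mu=O(t+|E(H)|)=O(ht)$, which proves Theorem~\ref{step}. \qed

\section{Proof of Theorem~\ref{lower}}\label{sec:lower}

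We use iterated vertex substitution, as in~\cite{BS}. Let $v$ be a vertex of a $3$-connected cubic planar graph $T$. Replacing a vertex of another such graph by $T-v$ gives a $3$-connected cubic planar graph, however the three edges are matched.

Tutte~\cite{Tutte46} constructed a Hamiltonian $3$-connected cubic planar graph $T$ on $16$ vertices with an edge $e$ that lies in every Hamilton cycle. Let $v$ be an end of $e$, and let $e'$ be the other edge at $v$ in some Hamilton cycle. In a $K_4$ on $z,z',t_1,t_2$, replace each $t_i$ by $T-v$, with $t_iz$ in the role of $e$ and $t_iz'$ in the role of $e'$. The resulting graph $Q$ has $32$ vertices and is Hamiltonian. Every Hamilton cycle uses both edges $t_iz$, so the edge $f=zz'$ lies in none. Fix a vertex $r$ of $Q$ other than $z,z'$.

Let $G_0=K_4$. Obtain $G_j$ from $G_{j-1}$ by replacing every vertex by $Q-r$, matching the edges so that a fixed Hamilton cycle of $G_{j-1}$ extends. Then $G_d$ has $n=4\cdot31^d$ vertices and a Hamilton cycle $L$ that uses no copy of $f$.

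Each vertex of $G_{d-i}$ becomes a set of $31^i$ vertices of $G_d$, which we call an \emph{$i$-cell}. It is joined to the rest of $G_d$ by three edges. For $i\ge1$, an $i$-cell consists of $31$ cells of level $i-1$, and a copy of $f$ joins two of them. Subdivide this copy with $31^{i-1}$ new vertices, which we count as part of the $i$-cell. Doing so for all cells gives $G$.

We show by induction that a cycle not contained in an $i$-cell has at most $31^i$ vertices in that cell. If it meets the cell, it passes through it once, and traces a cycle of $Q$ through $r$. If that cycle uses $f$, then it misses a vertex of $Q$. So the $31^{i-1}$ subdivision vertices are offset by an unused $(i-1)$-cell, and the induction goes through.

It follows that a cycle contained in no $d$-cell has at most $n$ vertices. A cycle contained in an $i$-cell but in no smaller cell has at most $32\cdot31^{i-1}\le n$ vertices. Thus $L$ is a longest cycle of $G$.

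The bridges of $L$ are $k=n/2$ disjoint paths. Their overlap graph is connected by Lemma~\ref{conn}(a), since $G_d$ is $3$-edge-connected, and it is bipartite by planarity. Each of the $d$ levels adds $(n/31^i)\cdot31^{i-1}=n/31$ edges to the bridges. Their total length is therefore $n/2+dn/31$. \qed

\section{Concluding remarks}

We have not tried to optimise the exponent in Theorem~\ref{main}. We expect that the clique number plays no role, and that Theorem~\ref{lower} gives the correct order in general.

\begin{conjecture}\label{conj}
If $k\ge2$ vertex-disjoint bridges of a longest cycle $L$ in a $2$-connected graph induce a connected subgraph of the overlap graph, then their total length is $O(\log k)\,|E(L)|$.
\end{conjecture}

The factor $h$ enters our proof only through Claim~\ref{c3}. Conjecture~\ref{conj} would therefore follow from the bound $|E(H)|=O(t)$ for the strand graph. This appears to be close to the question, which the $n^{1-o(1)}$ bound of~\cite{BCPS} leaves open, of whether two disjoint paths joined by a perfect matching always contain a path through a positive proportion of the matching edges.

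\end{document}
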